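\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}

\title{A short proof of the dilation formula for $q$-commuting unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A20, 47A13, 46L07}
\keywords{Dilation constant, $q$-commuting unitaries, almost Mathieu operator}

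\begin{abstract}
Gerhold and Shalit proved that unitaries $U,V$ with $VU=e^{i\theta}UV$ can be dilated to commuting normal operators of norm $4/\|h_\theta\|$, where $h_\theta$ is the almost Mathieu operator, and that this constant cannot be lowered.
We give a short proof of this theorem and of its version for dilations to $e^{i\theta'}$-commuting unitaries.
Optimality follows in a few lines from the observation that $U\otimes V$ and $V\otimes U$ commute, so that the algebra they generate has a character.
The argument is the same for all angles and all pairs.
It uses no structure theory of rotation algebras, no completely positive maps and no limits.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(A_1,A_2)$ and $B=(B_1,B_2)$ be pairs of bounded operators on Hilbert spaces $\cH$ and $\cK$.
We call $B$ a \emph{dilation} of $A$, written $A\prec B$, if there is an isometry $J\colon\cH\to\cK$ such that
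\[
A_1=J^*B_1J \quad\text{and}\quad A_2=J^*B_2J .
\]
Every pair of contractions dilates to commuting normal operators, provided their norms are allowed to exceed $1$ \cite{DDSS17,HKMS19}.
The least norm bound $C_2$ that works for all pairs is unknown.
Thompson \cite{Tho26} recently showed that $C_2<2$, and Dhang and Mukherjee \cite{DM26} improved his estimate to $C_2\le\pi/2$.
The best lower bound, numerically about $1.5437$, comes from the solution of the following problem.

\begin{problem}\label{prob}
Let $q=e^{i\theta}$, and let $U,V$ be \emph{$q$-commuting} unitaries, meaning that $VU=qUV$.
How small can $c$ be if $(U,V)$ dilates to commuting normal operators of norm at most $c$?
\end{problem}

Write $u_\theta,v_\theta$ for the universal $q$-commuting unitaries, and $c_\theta$ for the infimum of the admissible $c$ for this pair.
The main theorem of Gerhold and Shalit \cite[Theorem 6.3]{GS22} states that
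\begin{equation}\label{eq:main}
c_\theta=\frac{4}{\|h_\theta\|},\qquad\text{where}\quad h_\theta=u_\theta+u_\theta^*+v_\theta+v_\theta^*,
\end{equation}
and that every $q$-commuting pair of unitaries dilates to $c_\theta$ times a pair of commuting unitaries.
They also showed that the best constant for dilating to $e^{i\theta'}$-commuting unitaries is $c_{\theta'-\theta}$ \cite[Theorem 6.4]{GS22}.
Theorem \ref{thm:main} below contains both results.

Most of the work in the earlier proofs goes into the lower bound, for which we know of three arguments.
The first \cite[Proposition 5.1]{GS22} treats rational angles by means of the irreducible representations of the rotation algebra and a test polynomial whose constant term tends to infinity.
It reaches irrational angles through the continuity of $c_\theta$ and $\|h_\theta\|$, which is proved with Weyl unitaries.
The second \cite[Remark 5.2 and Theorem 6.4]{GS22} avoids continuity.
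It keeps the limit, and it identifies $(u_\theta\otimes u_{-\theta},v_\theta\otimes v_{-\theta})$ with the universal commuting pair.
The third and shortest, due to Gerhold, Pandey, Shalit and Solel, covers $d$-tuples as well \cite[Lemmas 4.1, 4.2 and Theorem 4.4]{GPSS21}.
They characterize the universal tuples by gauge invariance, show that dilating $(u_\theta,v_\theta)$ to $(u_0,v_0)$ costs the same as dilating in the opposite direction, and estimate the latter cost.
The last two arguments concern universal pairs, and the theorems of Arveson and Stinespring serve to pass between representations.

Our simplification is that one does not need to know which algebra the tensor products generate.
For any $q$-commuting unitaries, $U\otimes V$ and $V\otimes U$ commute, so their joint spectrum contains \emph{some} point.
That point can be moved to $(1,1)$ by multiplying the two operators by unimodular scalars, which affects no commutation relation.
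The lower bound is then the single line \eqref{eq:chain}.
Apart from the definition of $h_\theta$, none of the ingredients listed above is needed, and the bound is obtained for each individual pair $U,V$ and each target angle $\theta'$.

The idea of testing a dilation by tensoring with a pair of the opposite angle is taken from \cite{GS22,GPSS21}.
The upper bound was already short, and we claim no novelty for it: Proposition \ref{prop:upper} is the construction of \cite[Theorem 6.1]{GS22}, with an average over automorphisms written as a direct sum.
A related principle in quantum mechanics is the equality of measurement and preparation uncertainty on phase spaces; see Werner \cite{Wer16}.

The proof occupies Sections \ref{sec:facts}--\ref{sec:upper}.
Section \ref{sec:dim}, on which the main theorem does not depend, recovers the dimension bound that \cite{GS22} gives at rational angles.

\section{Some facts about $q$-commuting pairs}\label{sec:facts}

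Hilbert spaces are complex and nonzero, and inner products are linear in the second variable.
For $q\in\bT$, a \emph{$q$-pair} is a pair $(S,T)$ of unitaries with $TS=qST$.
We put
\[
h(S,T)=S+S^*+T+T^* .
\]
The rotation algebra $A_\gamma$ is the universal C*-algebra generated by an $e^{i\gamma}$-pair $(u_\gamma,v_\gamma)$.
By definition, every $e^{i\gamma}$-pair is the image of this one under a representation, so
\begin{equation}\label{eq:univ}
\|h(S,T)\|\le\|h_\gamma\|\qquad\text{for every $e^{i\gamma}$-pair $(S,T)$.}
\end{equation}
For example, $Se_k=e^{ik\gamma}e_k$ and $Te_k=e_{k-1}$ define such a pair on $\ell^2(\bZ)$, with $\langle e_0,h(S,T)e_0\rangle=2$.
Thus $2\le\|h_\gamma\|\le4$.

If $(S,T)$ is a $q$-pair and $(S',T')$ is a $q'$-pair, then the defining relations show at once that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item\label{it:rot} $(T,S^*)$ and $(\alpha S,\beta T)$, for $\alpha,\beta\in\bT$, are $q$-pairs;
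\item\label{it:swap} $(T,S)$ is a $\ol q$-pair;
\item\label{it:tensor} $(S\otimes S',T\otimes T')$ is a $qq'$-pair.
\end{enumerate}
Since $h(S,T)=h(T,S)$, it follows from \ref{it:swap} and \eqref{eq:univ} that $\|h_{-\gamma}\|=\|h_\gamma\|$.

We use two textbook facts about unital C*-algebras \cite{Mur90}.
A commutative one has a character, that is, a unital $*$-homomorphism into $\bC$, necessarily of norm one.
For a selfadjoint element $a$ there are a representation $\pi$ and a unit vector $y$ with $\langle y,\pi(a)y\rangle=\pm\|a\|$; this is the GNS construction for a state that norms $a$.

The next lemma is well known (compare \cite[Proposition 2.3]{GS22}).

\begin{lemma}\label{lem:normal}
Commuting normal contractions $M,N$ dilate to commuting unitaries.
\end{lemma}

\begin{proof}
On the closed unit disc put $f_\pm(z)=e^{i(\arg z\pm\arccos|z|)}$, with $\arg0=0$.
These are unimodular Borel functions with $f_+(z)+f_-(z)=2z$.
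By the spectral theorem for commuting normal operators, $f_+(M)\oplus f_-(M)$ and $f_+(N)\oplus f_-(N)$ are commuting unitaries.
The isometry $\xi\mapsto(\xi,\xi)/\sqrt2$ compresses them to $M$ and $N$.
\end{proof}

\section{A lower bound for every pair}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $(U,V)$ be a $q$-pair, let $(U',V')$ be an $e^{i\gamma}q$-pair, and let $c>0$.
If $(U,V)\prec(cU',cV')$, then $c\ge4/\|h_\gamma\|$.
\end{proposition}

\begin{proof}
By \ref{it:swap} and \ref{it:tensor}, the unitaries $U\otimes V$ and $V\otimes U$ commute.
Let $\chi$ be a character of the C*-algebra they generate, and choose $\alpha,\beta\in\bT$ with $\chi(\alpha U\otimes V)=\chi(\beta V\otimes U)=1$.
Then
\begin{equation}\label{eq:chain}
4\;\le\;\|h(\alpha U\otimes V,\,\beta V\otimes U)\|
\;\le\;c\,\|h(\alpha U'\otimes V,\,\beta V'\otimes U)\|
\;\le\;c\,\|h_\gamma\| .
\end{equation}
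The first inequality holds because $\chi$ takes the value $4$ on the first operator.
The second holds because the first operator is $c$ times the compression of the second by $J\otimes I$, where $J$ is the isometry of the given dilation.
The third is \eqref{eq:univ}, since $(\alpha U'\otimes V,\beta V'\otimes U)$ is an $e^{i\gamma}$-pair by \ref{it:rot}--\ref{it:tensor}.
\end{proof}

\section{A dilation attaining the bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Let $(U,V)$ be a $q$-pair on $\cH$, let $\gamma\in\bR$, and put $c=4/\|h_\gamma\|$.
There is an $e^{i\gamma}q$-pair $(U',V')$, acting on a space $\cH\otimes\cL$, with $(U,V)\prec(cU',cV')$.
\end{proposition}

\begin{proof}
Choose an $e^{i\gamma}$-pair $(s,t)$ and a unit vector $y$ with $\langle y,h(s,t)y\rangle=\pm\|h_\gamma\|$.
Passing to $(-s,-t)$ if necessary, we may take the sign to be $+$.
Put
\[
S=s\oplus t\oplus s^*\oplus t^*,\qquad T=t\oplus s^*\oplus t^*\oplus s,\qquad x=\tfrac12(y,y,y,y),
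\]
and let $\cL$ be the space on which $S$ and $T$ act.
By \ref{it:rot}, $(S,T)$ is an $e^{i\gamma}$-pair.
The four summands of $S$ add up to $h(s,t)$, as do those of $T$, so the unit vector $x$ satisfies
\begin{equation}\label{eq:vector}
\langle x,Sx\rangle=\langle x,Tx\rangle=\tfrac14\|h_\gamma\|=1/c .
\end{equation}
Now $(U',V')=(U\otimes S,V\otimes T)$ is an $e^{i\gamma}q$-pair by \ref{it:tensor}, and the isometry $\xi\mapsto\xi\otimes x$ compresses it to $(U/c,V/c)$.
\end{proof}

The two propositions together give the theorem of Gerhold and Shalit.

\begin{theorem}\label{thm:main}
Let $\theta,\theta'\in\bR$, and let $U,V$ be any $e^{i\theta}$-commuting unitaries.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item\label{it:general} The least $c>0$ such that $(U,V)$ dilates to $c$ times a pair of $e^{i\theta'}$-commuting unitaries exists and equals $4/\|h_{\theta'-\theta}\|$.
\item\label{it:normal} The least $c>0$ such that $(U,V)$ dilates to commuting normal operators of norm at most $c$ exists and equals $4/\|h_\theta\|$. It is attained by $c$ times a pair of commuting unitaries.
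\end{enumerate}
In particular, $c_\theta=4/\|h_\theta\|$.
\end{theorem}

\begin{proof}
Part \ref{it:general} is Propositions \ref{prop:lower} and \ref{prop:upper} with $\gamma=\theta'-\theta$.
By Lemma \ref{lem:normal}, a commuting normal dilation of norm at most $c$ can be dilated further to $c$ times a pair of commuting unitaries.
So \ref{it:normal} follows from the case $\theta'=0$ of \ref{it:general}, because $\|h_{-\theta}\|=\|h_\theta\|$.
Applying \ref{it:normal} to $u_\theta,v_\theta$, in any faithful representation, gives \eqref{eq:main}.
(In \cite{GS22} the infimum is taken over $c>1$. The value is the same, as $4/\|h_\theta\|\ge1$.)
\end{proof}

\section{Dimension of the dilation at rational angles}\label{sec:dim}

The following supplement is also part of \cite[Theorem 6.1]{GS22}.
Its two devices, the discrete Fourier transform and entrywise absolute values, come from that theorem and \cite[Lemma 7.1]{GS22}.
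We arrange them so that no distinction of signs is needed.

\begin{proposition}
If $r=e^{i\gamma}$ is a primitive $n$th root of unity, then one can take $\cL=\bC^n$ in Proposition \ref{prop:upper}.
\end{proposition}

\begin{proof}
Define an $r$-pair on $\bC^n$ by $Xe_k=r^ke_k$ and $Ye_k=e_{k-1}$, for $k\in\bZ/n\bZ$, and put
\[
a(x)=\langle x,Xx\rangle=\sum_k r^k|x_k|^2,\qquad b(x)=\langle x,Yx\rangle=\sum_k\ol{x_k}\,x_{k+1}.
\]
In view of \eqref{eq:vector}, it suffices to find a unit vector $z$ with $a(z)=b(z)=\|h_\gamma\|/4$.

Every element of a C*-algebra attains its norm in an irreducible representation \cite[Theorem 5.1.12]{Mur90}, so there is an irreducible $r$-pair $(s,t)$ with $\|h(s,t)\|=\|h_\gamma\|$.
By Schur's lemma, $s^n$ and $t^n$ are scalars.
Hence $sf=\alpha f$ and $t^n=\beta^nI$ for some unit vector $f$ and some $\alpha,\beta\in\bT$.
The vectors $f_k=(\beta t^*)^kf$, $k\in\bZ/n\bZ$, satisfy $sf_k=\alpha r^kf_k$ and $tf_k=\beta f_{k-1}$.
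They therefore form an orthonormal basis, in which $(s,t)=(\alpha X,\beta Y)$.
Consequently some unit vector $x\in\bC^n$ satisfies
\[
2|a(x)|+2|b(x)|\ge\|h_\gamma\| .
\]

The unitary $F=n^{-1/2}(r^{k\ell})_{k,\ell}$ satisfies $F^*XF=Y^*$ and $F^*YF=X$.
Writing $|w|$ for the vector with entries $|w_k|$, we thus have, for all $w\in\bC^n$,
\[
a(Fw)=\ol{b(w)},\qquad b(Fw)=a(w),\qquad a(|w|)=a(w),\qquad b(|w|)\ge|b(w)| .
\]
For the unit vector $y=\bigl|F|x|\bigr|$ these relations give $a(y)\ge|b(x)|$ and $b(y)\ge|a(x)|$.
Hence $\langle y,h(X,Y)y\rangle\ge\|h_\gamma\|$, and by \eqref{eq:univ} the number $\|h_\gamma\|$ is an eigenvalue of $h(X,Y)$.
As $F$ commutes with $h(X,Y)$, the corresponding eigenspace contains a unit eigenvector $z$ of $F$.
Then $a(z)=b(Fz)=b(z)$ and $a(z)=a(Fz)=\ol{b(z)}$.
So $a(z)=b(z)$ is real, and $4a(z)=\langle z,h(X,Y)z\rangle=\|h_\gamma\|$.
\end{proof}

\end{document}
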